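\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\vfi}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
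\newcommand{\dist}{\operatorname{dist}}

\title{A necessary and sufficient condition for long-time contractivity of Kolmogorov-Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize exponential contractivity in weighted total variation for degenerate Fokker-Planck equations that admit a Lyapunov function. The diffusion acts on a variable $v$, and the remaining variable $y$ is transported by a field $H(v,y)$ which is only locally Lipschitz. Contractivity holds if and only if, for the control system $\dot y=H(v,y)$, the sets reachable from any two points overlap in positive measure at some common time. Otherwise, there are two solutions that stay mutually singular forever. No smoothness, hypoellipticity or triangular structure is assumed, and nonlocal diffusions are allowed. The main tool is a rectifiability theorem for reachable sets of Lipschitz control systems, which takes the place of Lie brackets and of Sard's theorem.
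\end{abstract}

\tableofcontents

\section{Introduction}

We study the large-time behavior of degenerate Fokker-Planck equations of the form
\begin{equation}\label{KFP}
\begin{cases}
\partial_t m-\sum_{i,j}\partial^2_{v_iv_j}(a_{ij}\,m)+\dive_y(H\,m)=\dive_v(B\,m),\qquad (v,y)\in\R^d\times\R^n,\\
m(0)=m_0 .
\end{cases}
\end{equation}
Here $m_0$ is a probability measure, the coefficients depend on $(v,y)$, and $A=(a_{ij})$ is a positive definite $d\times d$ matrix. The dimensions $d,n\geq1$ are arbitrary. The kinetic equation of Kolmogorov is the case $n=d$, $A=I_d$, $H=v$. Since there is no diffusion in $y$, convergence to equilibrium depends on two mechanisms: the drift has to confine the mass, and $H$ has to carry the effect of the diffusion from $v$ to $y$. We express the first by a Lyapunov function, as is customary, and we determine exactly what the second requires.

Many sufficient conditions are known. They come from hypocoercivity and entropy methods \cite{Vil,AE}, from Harris' theorem \cite{MSH,HM}, which can be combined with heat kernel bounds \cite{DM}, and from couplings \cite{EGZ}. Our starting point is the work of Forcillo and Porretta \cite[Theorem 1.1]{FP}. They proved exponential contractivity in the total variation norm weighted by a Lyapunov function $\vfi$, when $n=d$, $A=I_d$, the fields $B,H$ are globally Lipschitz, and $D_vH\geq\gamma_0I_d$ with $\gamma_0>0$. They also impose three conditions on $\vfi$, concerning $\nabla_v\vfi$, the action of the operator on $\vfi^2$, and the averages of $\vfi$ on segments. They left open the case of higher-order H\"ormander conditions. Porretta and Redaelli \cite[Theorem 1.5]{PR} have since treated globally Lipschitz cascades of any length with uniformly nondegenerate links, for local and nonlocal diffusions. In both papers the total variation estimate rests on the fact that bounded solutions of the adjoint equation become Lipschitz.

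A second line of work derives mixing from controllability; see Arnold and Kliemann \cite{AK}, Shirikyan \cite{Sh}, Raqu\'epas \cite{Ra}, and recently Cheng \cite{Ch}. There one needs smooth dynamics, together with a bracket condition at one point, a control at which the end-point map is a submersion, or the robust (``solid'') controllability of \cite{AS}. Mertz, Nersesyan and Rissel \cite{MNR} allow nonsmooth systems, provided that the dynamics is smooth and solidly controllable near one accessible point.

Our purpose is to give a condition that is both necessary and sufficient, at Lipschitz regularity. We regard $v$ as a control and consider
\begin{equation}\label{CS}
\dot y(t)=H(c(t),y(t)),\qquad c\in L^\infty(0,T;\R^d).
\end{equation}
Let $\cR_T(y)\subset\R^n$ be the set of points that \eqref{CS} can reach from $y$ at time exactly $T$, and let $\cR(y)=\bigcup_{T>0}\cR_T(y)$. We write $\cP_\vfi$ for the set of probability measures that integrate $\vfi$.

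\begin{theorem}\label{main}
Let $A$ and $H$ be locally Lipschitz, with $A$ positive definite at each point, and let $B$ be Borel and locally bounded. Suppose that there is a Lyapunov function $\vfi$ (Definition \ref{def-Lyap}). Then the following statements are equivalent.
\begin{itemize}
\item[(i)] There are $K,\omega>0$ such that any two solutions of \eqref{KFP} with initial data $m_{01},m_{02}\in\cP_\vfi$ satisfy
\begin{equation}\label{contr}
\|m_1(t)-m_2(t)\|_{TV_\vfi}\leq K e^{-\omega t}\,\|m_{01}-m_{02}\|_{TV_\vfi}\qquad\forall t\geq0 .
\end{equation}
\item[(ii)] No two solutions with initial data in $\cP_\vfi$ are mutually singular for all $t>0$.
\item[(iii)] The field $H$ has the following property:
\begin{equation}\label{C}\tag{C}
\forall\, y,\tilde y\in\R^n\quad\exists\, T>0:\qquad \cR_T(y)\cap\cR_T(\tilde y)\ \text{ has positive Lebesgue measure.}
\end{equation}
\item[(iv)] There is a point $y_*\in\bigcap_{y\in\R^n}\overline{\cR(y)}$ such that $\cR_T(y_*)$ has Hausdorff dimension larger than $n-1$ for some $T>0$.
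\end{itemize}
\end{theorem}

The same equivalence holds for nonlocal and mixed diffusions (Theorem \ref{nonlocal}). The constants are uniform over compact classes of fields satisfying \eqref{C}, and also when a vanishing viscosity is added in $y$ (Theorem \ref{uniform}).

Condition \eqref{C} involves neither $A$, nor $B$, nor $\vfi$, nor any derivative of $H$. We show in Section \ref{examples} that it holds in each of the following cases.
\begin{itemize}
\item The system is a cascade of any length, and no link has its range in a half-space. This includes the structure conditions of \cite[Theorem 1.1]{FP} and, for time-independent drifts, those of \cite[Theorem 1.5]{PR}. The links may be constant on open sets, and the dimensions may increase along the cascade.
\item For every $y$, the origin is interior to the convex hull of $H(\R^d,y)$. This allows bounded fields.
\item The field $H$ does not depend on $y$, and a Lyapunov function exists. In this case \emph{no nondegeneracy assumption at all} is needed for \eqref{contr}.
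\end{itemize}
In particular, Theorem \ref{main} contains \cite[Theorem 1.1]{FP} and removes from it the global Lipschitz bounds and the three additional conditions on $\vfi$. It also covers equations whose adjoint does not turn bounded data into continuous functions (Example \ref{ex-flat}). The theorem is sharp in three respects: ``positive measure'' cannot be weakened to ``nonempty'' in \eqref{C}, dimension $n-1$ is not enough in (iv), and the equivalence fails for H\"older fields of any exponent less than one. On the other hand, our constants come from a compactness argument and are not explicit. We also make no claim about the Wasserstein and gradient estimates of \cite{FP,PR}.

The main difficulty is that \eqref{C} says nothing about the controls which realize the overlap. They could be exceptional, and so invisible to the noise. For smooth systems Sard's theorem rules this out, but that theorem fails even for $C^1$ maps \cite{Kau}. We adapt Krener's argument of maximal dimension \cite{Kr}, which also lies behind the theory of normal accessibility of Sussmann and Grasse \cite{Su,Gr}, and we replace immersed manifolds by Lipschitz cubes that act nontrivially on differential forms. This gives an alternative: either the reachable sets from some point are rectifiable of dimension less than $n$, or from every point there is a family of controls whose end-point map has nonzero Brouwer degree. We are not aware of an earlier result of this kind for Lipschitz fields; a different nonsmooth theory, based on set-valued brackets, is developed in \cite{RS}. A nonzero degree survives the addition of noise, and the area formula converts it into a lower bound on transition probabilities. The last step is the argument of Hairer and Mattingly \cite{HM}.

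The paper is organized as follows. Section \ref{setting} fixes the assumptions and the notion of solution. Section \ref{reach} proves the alternative just described. Section \ref{osc} derives an oscillation estimate on compact sets. Section \ref{decay} contains the proof of Theorem \ref{main}, its nonlocal version, and the examples. Well-posedness is proved in the Appendix.

\section{Setting of the problem}\label{setting}

\subsection{Notation}

We put $N=d+n$ and $x=(v,y)\in\R^N$. The open ball of center $p$ and radius $\rho$ is $\BB_\rho(p)$, and $\BB_\rho=\BB_\rho(0)$. The Lebesgue measure of a set $E$ is $|E|$. We write $Q^j=[0,1]^j$; the cube $Q^0$ is a point and has empty boundary. For a finite signed measure $\mu$ we set $\|\mu\|_{TV}=|\mu|(\R^N)$ and $\|\mu\|_{TV_\vfi}=\int\vfi\,d|\mu|$.

\subsection{Assumptions and well-posedness}

As in \cite{FP}, we allow an additional viscosity $\kappa\geq0$ in the variable $y$, and we define
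\begin{equation}\label{op}
\cL[u]:=-\tr(A\,D^2_{vv}u)-\kappa\Delta_yu-H\cdot\nabla_yu+B\cdot\nabla_vu .
\end{equation}
Equation \eqref{KFP} is the case $\kappa=0$ of
\begin{equation}\label{FPk}
\partial_tm+\cL^*m=0,\qquad m(0)=m_0 .
\end{equation}
Our standing assumptions are
\begin{equation}\label{hyp}
\begin{gathered}
A:\R^N\to\R^{d\times d}\ \text{is locally Lipschitz, symmetric and positive definite},\\
H:\R^N\to\R^n\ \text{is locally Lipschitz},\qquad B:\R^N\to\R^d\ \text{is Borel and locally bounded}.
\end{gathered}
\end{equation}

\begin{definition}\label{def-Lyap}
A Lyapunov function is a function $\vfi\in C^2(\R^N)$ such that $\vfi\geq1$, $\vfi(x)\to\infty$ as $|x|\to\infty$, and
\[
\cL[\vfi]\geq\omega_0(\vfi-k_0)\quad\text{in }\R^N
\]
for some $\omega_0>0$ and $k_0\geq1$.
\end{definition}

Up to the value of $\omega_0$, this is the notion used in \cite{FP}.

\begin{definition}
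A solution of \eqref{FPk} is a narrowly continuous curve $m(t)$ of probability measures such that
\[
\int\phi\,dm(t)+\int_0^t\!\!\int\cL[\phi]\,dm(s)\,ds=\int\phi\,dm_0\qquad\forall\phi\in C^2_c(\R^N),\ t\geq0 .
\]
\end{definition}

Solutions are represented by the process $x_t=(v_t,y_t)$ given by
\begin{equation}\label{SDE}
dv_t=-B(x_t)\,dt+\sqrt{2A(x_t)}\,dW_t,\qquad dy_t=H(x_t)\,dt+\sqrt{2\kappa}\,dW'_t,
\end{equation}
where $W,W'$ are independent Brownian motions. The next statement is proved in the Appendix.

\begin{theorem}\label{wp}
Assume \eqref{hyp}, and let $\vfi$ be a Lyapunov function. Then \eqref{SDE} has a global weak solution from every point. It is unique in law, also up to the exit time from any ball, and it is a Markov process. Its transition kernel $P_t(x,\cdot)$ has the following properties.
\begin{itemize}
\item[(a)] $P_t\vfi\leq e^{-\omega_0t}\vfi+k_0$.
\item[(b)] For every probability measure $m_0$, the only solution of \eqref{FPk} is $m(t)=\int P_t(x,\cdot)\,dm_0(x)$.
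\item[(c)] If $m_0$ is absolutely continuous, then so is $m(t)$ for every $t$.
\end{itemize}
\end{theorem}

\subsection{The control system}

A control $c\in L^\infty(0,T;\R^d)$ is \emph{admissible for $y$} if the solution $Y_t(y,c)$ of \eqref{CS} starting at $y$ exists on $[0,T]$. Thus $\cR_T(y)$ is the set of all $Y_T(y,c)$ with $c$ admissible. Let $\cU_M$ be the set of controls on $(0,T)$ with $\|c\|_\infty\leq M$. With the $L^1$ distance, it is complete and separable. By Gronwall's lemma, two trajectories whose states and controls are bounded by a given constant satisfy
\begin{equation}\label{gron}
|Y_t(y,c)-Y_t(\tilde y,\tilde c)|\leq C\big(|Y_s(y,c)-Y_s(\tilde y,\tilde c)|+\|c-\tilde c\|_{L^1}\big)\qquad\forall s,t\in[0,T],
\end{equation}
whichever of $s,t$ is larger. By continuation, every compact set of admissible pairs $(y,c)$ has a neighborhood in $\R^n\times\cU_M$ made of admissible pairs with uniformly bounded trajectories. We will use this without further mention.

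In particular, $\cR_T(y)$ is a countable union of continuous images of Polish spaces, hence universally measurable. When $\kappa=0$, the path $t\mapsto v_t$ of \eqref{SDE} is itself an admissible control, and so
\begin{equation}\label{supp}
P_t\big((v,y),\,\R^d\times\cR_t(y)\big)=1 .
\end{equation}

\section{Reachable sets of Lipschitz control systems}\label{reach}

In this section we only assume that $H$ is locally Lipschitz. All differential forms on $\R^n$ are smooth and compactly supported. For a Lipschitz map $f:Q^j\to\R^n$ and a $j$-form $\alpha$, put
\[
\langle f,\alpha\rangle:=\int_{Q^j}f^*\alpha .
\]
If $j=0$, this is the value of the function $\alpha$ at the point $f(Q^0)$. We call $f$ \emph{essential} if $\langle f,\alpha\rangle\neq0$ for some $\alpha$, that is, if the current $f_\#Q^j$ is not zero. We call $p\in\R^n\setminus f(\partial Q^j)$ an \emph{essential value} of $f$ if every ball centered at $p$ contains the support of a form $\alpha$ with $\langle f,\alpha\rangle\neq0$. We first collect three standard facts.

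\begin{lemma}\label{forms}
\begin{itemize}
\item[(a)] Every essential map has an essential value.
\item[(b)] Let $h:[0,1]\times Q^j\to\R^n$ be Lipschitz, and let $\alpha$ be a $j$-form whose support does not meet $h([0,1]\times\partial Q^j)$. Then
\begin{equation}\label{homot}
\langle h(1,\cdot),\alpha\rangle-\langle h(0,\cdot),\alpha\rangle=\langle h,d\alpha\rangle .
\end{equation}
\item[(c)] If $p$ is an essential value of $f:Q^n\to\R^n$, then the Brouwer degree $\deg(f,p)$ is not zero. If moreover $\dist(p,f(\partial Q^n))>2\rho$, then the image of every continuous $\tilde f$ with $\sup|\tilde f-f|\leq\rho$ contains $\BB_\rho(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The case $j=0$ is obvious. For $1\leq j\leq n$, the compact set $Z=f(\partial Q^j)$ has zero $j$-dimensional Hausdorff measure. By the area formula, the $j\times j$ minors of $Df$ vanish a.e.\ on $f^{-1}(Z)$. Suppose that $f$ has no essential value. A partition of unity shows that $\langle f,\alpha\rangle=0$ whenever $\alpha$ is supported outside $Z$. Take smooth functions $0\leq\chi_k\leq1$ that vanish near $Z$ and tend to $1$ pointwise outside $Z$. By dominated convergence, $\langle f,\alpha\rangle=\lim_k\langle f,\chi_k\alpha\rangle=0$ for every $\alpha$, so $f$ is not essential.

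(b) This is Stokes' formula on $Q^{j+1}$, in which the lateral faces contribute nothing. Stokes' formula holds for Lipschitz maps \cite[4.1.14]{Fed}: approximate $h$ uniformly by smooth maps with bounded Lipschitz constants, and use the weak-$*$ continuity of minors on the cube and on each face.

(c) If $\psi$ is supported in a ball centered at $p$ and disjoint from $f(\partial Q^n)$, then $\int\psi(f)\det Df=\deg(f,p)\int\psi$; see \cite[Chapter 5]{FG}. Hence $\deg(f,p)\neq0$. The affine homotopy between $f$ and $\tilde f$ keeps $\partial Q^n$ outside $\BB_\rho(p)$, so $\tilde f$ has the same nonzero degree at every point of that ball.
\end{proof}

\begin{definition}
A \emph{$j$-family at $y$}, of duration $T>0$, is a Lipschitz map $g:Q^j\to\cU_M$, for some $M$, such that every $g(a)$ is admissible for $y$. Its \emph{end-point map} is the Lipschitz map $f(a)=Y_T(y,g(a))$. The family is essential if $f$ is. The \emph{rank} $r(y)$ is the largest $j$ for which there is an essential $j$-family at $y$, of any duration.
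\end{definition}

A single admissible control is an essential $0$-family, and forms of degree larger than $n$ vanish. Therefore $r(y)\in\{0,\dots,n\}$.

\begin{lemma}\label{rank}
If $y'\in\cR(y)$, then $r(y')\leq r(y)$. Moreover, every $y$ has a neighborhood on which $r\geq r(y)$.
\end{lemma}

\begin{proof}
A control leading from $y$ to $y'$, followed by a family at $y'$, is a family at $y$ with the same end-point map. This proves the first claim.

Now let $g$ be an essential $j$-family at $y$, with $j=r(y)$ and end-point map $f$. By Lemma \ref{forms}(a), there is a form $\alpha$ supported outside $f(\partial Q^j)$ with $\langle f,\alpha\rangle\neq0$. For $y'$ close to $y$, set $h(s,a)=Y_T(y+s(y'-y),g(a))$. By \eqref{gron}, $|\partial_sh|\leq C|y'-y|$ and $|D_ah|\leq C$. So \eqref{homot} applies when $|y'-y|$ is small, and its right-hand side is $O(|y'-y|)$. Thus $\langle h(1,\cdot),\alpha\rangle\neq0$, and $g$ is essential at $y'$.
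\end{proof}

The following theorem is the key step of the paper.

\begin{theorem}\label{rect}
Let $y$ be a point where $r$ attains its minimum value $j$. Then, for every $T>0$, the set $\cR_T(y)$ is covered by countably many Lipschitz images of subsets of $\R^j$. In particular, its Hausdorff dimension is at most $j$.
\end{theorem}

\begin{proof}
Fix $M$ and a control $c\in\cU_M$ of duration $T$, admissible for $y$. Let $y'=Y_T(y,c)$. By Lemma \ref{rank} and minimality, $r(y')=j$. Choose an essential $j$-family $g$ at $y'$, of duration $S$, with end-point map $f$. Choose an essential value $p$ of $f$, and $\rho>0$ with $\dist(p,f(\partial Q^j))>2\rho$. There is $\eta>0$ such that the trajectories $Y_t(z,g(a))$, for $z\in\BB_\eta(y')$ and $a\in Q^j$, exist on $[0,S]$, are uniformly bounded, and satisfy
\begin{equation}\label{near}
|Y_S(z,g(a))-f(a)|<\rho .
\end{equation}
Consider the set of points that the family can steer to $p$:
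\[
E:=\{z\in\BB_\eta(y'):\ Y_S(z,g(a))=p\ \text{ for some }a\in Q^j\}.
\]
If $Y_S(z_1,g(a_1))=Y_S(z_2,g(a_2))=p$, then \eqref{gron}, used backward in time, gives $|z_1-z_2|\leq C|a_1-a_2|$. Hence $E$ is a Lipschitz image of a subset of $Q^j$.

We claim that $Y_T(y,\tilde c)\in E$ for every $\tilde c$ in a neighborhood of $c$ in $\cU_M$. If $\tilde c$ is close to $c$, the controls $c_s=(1-s)c+s\tilde c$, $s\in[0,1]$, are admissible for $y$, and $z_s:=Y_T(y,c_s)\in\BB_\eta(y')$. Using $c_s$ first and $g(a)$ afterwards defines a $(j+1)$-family at $y$, whose end-point map is
\[
h(s,a)=Y_S(z_s,g(a)).
\]
Since $r(y)=j$, this family is not essential. Thus $\langle h,d\alpha\rangle=0$ for every $j$-form $\alpha$. By \eqref{near}, formula \eqref{homot} applies to all $\alpha$ supported in $\BB_\rho(p)$, and gives
\[
\langle h(1,\cdot),\alpha\rangle=\langle f,\alpha\rangle .
\]
As $p$ is an essential value of $f$, the compact set $h(1,Q^j)$ meets every ball centered at $p$. So it contains $p$, which means that $Y_T(y,\tilde c)\in E$. The claim is proved.

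Since $\cU_M$ is separable, countably many such neighborhoods cover its admissible controls. Taking the union over $M\in\mathbb N$ completes the proof.
\end{proof}

\begin{corollary}\label{control}
Condition \eqref{C} implies $r\equiv n$. Condition (iv) of Theorem \ref{main} implies \eqref{C}.
\end{corollary}

\begin{proof}
Apply \eqref{C} with $y=\tilde y$ a minimum point of $r$. Then some $\cR_T(y)$ has positive measure, and Theorem \ref{rect} gives $\min r=n$.

Assume now (iv). Every $y$ can be steered arbitrarily close to $y_*$, so Lemma \ref{rank} gives $r(y)\geq r(y_*)$. Thus $y_*$ is a minimum point of $r$, and Theorem \ref{rect} forces $r(y_*)=n$. By Lemma \ref{forms}(c), there are a neighborhood $O$ of $y_*$, a time $S$ and a ball $\BB_\rho(p)$ such that $\BB_\rho(p)\subset\cR_S(z)$ for all $z\in O$. Put
\[
I(y):=\{t>0:\ \BB_\rho(p)\subset\cR_t(y)\}.
\]
Some trajectory from $y$ spends an interval of time in $O$, so $I(y)$ contains an interval. By concatenation, $I(y)+I(p)\subset I(y)$. Hence $I(p)$ is closed under addition and contains an interval, and therefore contains a half-line. The same is then true of every $I(y)$, and \eqref{C} follows.
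\end{proof}

\section{Oscillation estimates on compact sets}\label{osc}

We now turn essential $n$-families into lower bounds for $P_t$. To keep track of the constants, we work with classes of operators.

\begin{definition}
A set $\cF$ of operators \eqref{op} satisfying \eqref{hyp} is \emph{uniform} if
\begin{itemize}
\item its elements have a common Lyapunov function $\vfi$, with the same $\omega_0$ and $k_0$;
\item on each ball, the quantities $\kappa$, $|A|$, $|A^{-1}|$, $|B|$, $|H|$ and the Lipschitz constants of $A$ and $H$ are bounded over $\cF$.
\end{itemize}
We denote by $\cH(\cF)$ the closure of the set of the corresponding fields $H$ under locally uniform convergence.
\end{definition}

By the Ascoli-Arzel\`a theorem, $\cH(\cF)$ is a compact set of locally Lipschitz fields. A single operator with a Lyapunov function is a uniform class.

\begin{proposition}\label{lower}
Let $\cF$ be uniform, $H_0\in\cH(\cF)$ and $\bar x=(\bar v,\bar y)\in\R^N$. Let $g$ be an essential $n$-family at $\bar y$ for the field $H_0$, with duration $T$ and end-point map $f$. Let $p$ be an essential value of $f$, let $\rho\in(0,\frac12)$ satisfy $\dist(p,f(\partial Q^n))>2\rho$, and put $\cD=\BB_\rho((0,p))\subset\R^N$.

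Then there are $L,\eta,\delta>0$ with the following property. For every operator in $\cF$ with $|H-H_0|\leq\eta$ on $\BB_L$, every $x$ with $|x-\bar x|\leq\eta$, and every Borel set $E$,
\begin{equation}\label{low}
|E\cap\cD|\geq\tfrac12|\cD|\quad\Longrightarrow\quad P_T(x,E)\geq\delta .
\end{equation}
\end{proposition}

\begin{proof}
We make the process follow an $N$-parameter family of paths by means of a strong restoring drift, which is removed at the end by Girsanov's theorem. The use of such auxiliary drifts is familiar from asymptotic coupling \cite{Hai}.

\medskip
\emph{Step 1: reference paths.} Let $\Theta=[-1,1]^d\times Q^n$ and, for $\theta=(b,a)\in\Theta$, let $F(\theta)=(b,f(a))$. The distance from $(0,p)$ to $F(\partial\Theta)$ exceeds $2\rho$, and $\deg(F,(0,p))=\deg(f,p)\neq0$. As in Lemma \ref{forms}(c),
\begin{equation}\label{cover}
\Xi\in C(\Theta;\R^N),\quad\sup_\Theta|\Xi-F|\leq\rho\quad\Longrightarrow\quad\cD\subset\Xi(\operatorname{int}\Theta).
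\end{equation}
Extend $g(a)$ by zero outside $(0,T)$, and let $g_\vep(a)$ be its mollification in time. Let $\chi_0,\chi_1:[0,T]\to[0,1]$ be smooth, supported in $[0,\vep]$ and $[T-\vep,T]$ respectively, with $\chi_0(0)=\chi_1(T)=1$. Set
\[
\gamma_\theta:=\chi_0\,\bar v+\chi_1\,b+(1-\chi_0-\chi_1)\,g_\vep(a).
\]
These paths are bounded independently of $\vep$. Since $g(Q^n)$ is compact in $L^1$, we have $\|\gamma_\theta-g(a)\|_{L^1}\to0$ as $\vep\to0$, uniformly in $\theta$. We fix $\vep$ so small that the paths $\Gamma_\theta(t):=(\gamma_\theta(t),Y_t(\bar y,\gamma_\theta))$, computed with the field $H_0$, exist on $[0,T]$ and satisfy
\begin{equation}\label{ref}
\Gamma_\theta(0)=\bar x,\qquad|\Gamma_\theta(T)-F(\theta)|\leq\rho/4 .
\end{equation}
They are Lipschitz in $(t,\theta)$. We take $L:=1+\sup_{t,\theta}|\Gamma_\theta(t)|$.

\medskip
\emph{Step 2: guided processes.} Let $\Pi$ be the projection onto $\overline{\BB}_L$. The functions $\Sigma=\sqrt{2A\circ\Pi}$ and $\hat H=H\circ\Pi$ are bounded and Lipschitz, uniformly over $\cF$. For $\Lambda\geq1$ and $x=(v,y)$, define $x^\theta_t=(\gamma_\theta(t)+U^\theta_t,\,y^\theta_t)$ as the strong solution of
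\[
dU^\theta_t=-\Lambda U^\theta_t\,dt+\Sigma(x^\theta_t)\,dW_t,\qquad dy^\theta_t=\hat H(x^\theta_t)\,dt+\sqrt{2\kappa}\,dW'_t,\qquad x^\theta_0=x .
\]
The same Brownian motions are used for all $\theta$. In Steps 2 and 3, \emph{no constant depends on $\Lambda$}, nor on $\theta$, $x$, $E$ or the operator. Consider the events
\[
G_\theta:=\Big\{\sup_{t\leq T}|U^\theta_t|\leq2\eta\Big\},\qquad G':=\Big\{\sup_{t\leq T}\sqrt{2\kappa}\,|W'_t|\leq\eta\Big\}.
\]
On $G_\theta\cap G'$, the assumptions on $x$ and $H$ give
\[
|x^\theta_t-\Gamma_\theta(t)|\leq(4+T)\eta+C\int_0^t|x^\theta_s-\Gamma_\theta(s)|\,ds .
\]
By Gronwall's lemma and \eqref{ref}, we can fix $\eta$ so that
\begin{equation}\label{tube}
\sup_{t\leq T}|x^\theta_t|<L\quad\text{and}\quad|x^\theta_T-F(\theta)|\leq\rho/2\qquad\text{on }G_\theta\cap G'.
\end{equation}
Since $\kappa$ is bounded, there is $\pi_0>0$ with $\PP(G')\geq3\pi_0$.

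The process $\tilde U_t=U^\theta_t-e^{-\Lambda t}(v-\bar v)$ starts at zero and satisfies $d\tilde U=-\Lambda\tilde U\,dt+\Sigma\,dW$. The drift of $|\tilde U|^4$ is at most $-4\Lambda|\tilde U|^4+C|\tilde U|^2\leq C'/\Lambda$. So $|\tilde U_t|^4+C'(T-t)/\Lambda$ is a nonnegative supermartingale on $[0,T]$, and the maximal inequality yields
\begin{equation}\label{exit}
\PP(G_\theta^c)\leq\frac{C'T}{\Lambda\eta^4}.
\end{equation}

Next, let $\Delta_t=(U^\theta_t-U^{\theta'}_t,\,y^\theta_t-y^{\theta'}_t)$. Then $\Delta_0=0$ and $|x^\theta_t-x^{\theta'}_t|\leq|\Delta_t|+C|\theta-\theta'|$. In It\^o's formula for $|\Delta_t|^{2N}$, the term containing $\Lambda$ is nonpositive. Dropping it and using Young's inequality, we get
\[
\EE|\Delta_t|^{2N}\leq C\int_0^t\big(\EE|\Delta_s|^{2N}+|\theta-\theta'|^{2N}\big)\,ds .
\]
Therefore
\begin{equation}\label{mom}
\EE|x^\theta_T-x^{\theta'}_T|^{2N}\leq C|\theta-\theta'|^{2N}.
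\end{equation}

\medskip
\emph{Step 3: degree and area.} By \eqref{mom} and Kolmogorov's criterion, $\theta\mapsto x^\theta_T$ has a continuous modification $\Xi$. Applying \eqref{mom} and Fatou's lemma to the $L^{2N}$ norms of difference quotients, we see that $\Xi\in W^{1,2N}(\Theta)$ almost surely, with $\EE\|D\Xi\|_{L^{2N}}^{2N}\leq C$. Choose $C_1$ so that the event
\[
G'':=\{\|D\Xi\|_{L^{2N}}\leq C_1\}
\]
has probability at least $1-\pi_0$. On $G''$, Morrey's inequality bounds the $\frac12$-H\"older seminorm of $\Xi$ by a deterministic constant. Hence there is a finite set $\Theta_0\subset\Theta$, independent of $\Lambda$, such that on $G''$ the bound $|\Xi-F|\leq\rho/2$ on $\Theta_0$ implies $|\Xi-F|\leq\rho$ on $\Theta$. Define
\[
\delta_0:=\frac{\pi_0}{2|\Theta|}\Big(\frac{|\cD|}{2C_1^N}\Big)^2 .
\]
Using \eqref{exit}, we now fix $\Lambda$ so large that
\[
\PP(G_\theta^c)\leq\min\{\delta_0,\ \pi_0/\#\Theta_0\}\qquad\forall\theta\in\Theta .
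\]
The event $G=G'\cap G''\cap\bigcap_{\theta\in\Theta_0}G_\theta$ has probability at least $\pi_0$. By \eqref{tube} and \eqref{cover}, $\cD\subset\Xi(\operatorname{int}\Theta)$ almost surely on $G$.

A continuous map of class $W^{1,q}$, $q>N$, from an open subset of $\R^N$ to $\R^N$ satisfies $|\Xi(Z)|\leq\int_Z|\det D\Xi|$ for every measurable $Z$ \cite{MM}. So, if $|E\cap\cD|\geq\frac12|\cD|$, then on $G$
\[
\tfrac12|\cD|\leq\int_{\Xi^{-1}(E)}|D\Xi|^N\,d\theta\leq C_1^N\,|\Xi^{-1}(E)|^{1/2}.
\]
By Fubini's theorem, $\int_\Theta\PP(G'\cap\{x^\theta_T\in E\})\,d\theta\geq2\delta_0|\Theta|$. Pick $\theta$ for which the integrand is at least $2\delta_0$. Removing $G_\theta^c$ and using \eqref{tube}, we find that the event
\[
\mathcal E:=\Big\{x^\theta_T\in E,\ \sup_{t\leq T}|x^\theta_t|<L\Big\}
\]
has probability at least $\delta_0$.

\medskip
\emph{Step 4: removing the guide.} Let $\tau$ be the exit time of $x^\theta$ from $\BB_L$, and put
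\[
\beta_t:=\Sigma(x^\theta_t)^{-1}\big(\dot\gamma_\theta(t)-\Lambda U^\theta_t+B(x^\theta_t)\big)\mathbf 1_{\{t<\tau\}} .
\]
Since $\Lambda$ is now fixed, $|\beta_t|\leq C_2$ for a uniform constant $C_2$. Let $\mathbb Q$ have density $\mathcal Z=\exp(-\int_0^T\beta\cdot dW-\frac12\int_0^T|\beta|^2dt)$ with respect to $\PP$. Under $\mathbb Q$, the process $x^\theta$ solves \eqref{SDE} up to time $\tau\wedge T$. Uniqueness in law and the Cauchy-Schwarz inequality give
\[
P_T(x,E)\geq\mathbb Q(\mathcal E)\geq\frac{\PP(\mathcal E)^2}{\EE\,\mathcal Z^{-1}}\geq\delta_0^2\,e^{-C_2^2T}=:\delta .\qedhere
\]
\end{proof}

\begin{corollary}\label{dobr}
Let $\cF$ be uniform, and suppose that every field in $\cH(\cF)$ satisfies \eqref{C}. For every compact $\mathcal K\subset\R^N$ there are $T_0>0$ and $\delta\in(0,1)$ such that, for all operators in $\cF$,
\begin{equation}\label{overlap}
\|P_t(x,\cdot)-P_t(\tilde x,\cdot)\|_{TV}\leq2-2\delta\qquad\forall x,\tilde x\in\mathcal K,\ t\geq T_0 .
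\end{equation}
\end{corollary}

\begin{proof}
Fix $H_0\in\cH(\cF)$ and two points $x_i=(v_i,y_i)\in\mathcal K$, $i=1,2$. By \eqref{C}, the field $H_0$ can steer $y_1$ and $y_2$ to one point $y'$ at the same time. By Corollary \ref{control}, there is an essential $n$-family at $y'$. Concatenation produces essential $n$-families at $y_1$ and at $y_2$ with the same duration $T$ and the same end-point map. Proposition \ref{lower} applies to both, with the same ball $\cD$.

Any Borel set $E$, or else its complement, fills at least half of $\cD$. So there is $\delta>0$ such that, for $(x,\tilde x,H)$ in a neighborhood of $(x_1,x_2,H_0)$, the numbers $P_T(x,E)$ and $P_T(\tilde x,E)$ lie both in $[\delta,1]$ or both in $[0,1-\delta]$. This proves the inequality in \eqref{overlap} on that neighborhood for $t=T$. It persists for $t\geq T$, since its left-hand side is nonincreasing. Finally, finitely many such neighborhoods cover the compact set $\mathcal K\times\mathcal K\times\cH(\cF)$.
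\end{proof}

\section{Long-time decay}\label{decay}

We first prove the sufficiency of \eqref{C}, in a uniform version that allows $\kappa\geq0$.

\begin{theorem}\label{uniform}
Let $\cF$ be a uniform class with Lyapunov function $\vfi$, and suppose that every field in $\cH(\cF)$ satisfies \eqref{C}. Then there are $K,\omega>0$ such that \eqref{contr} holds for the solutions of \eqref{FPk}, for all operators in $\cF$ and all initial data in $\cP_\vfi$.
\end{theorem}

\begin{proof}
We follow \cite{HM}. Take $T_0,\delta$ from Corollary \ref{dobr} with $\mathcal K=\{\vfi\leq8k_0\}$, and fix $T\geq T_0$ with $e^{-\omega_0T}\leq\frac14$. Set $\lambda=\delta/(2k_0)$ and, for a Borel function $u$,
\[
[u]:=\sup_{x,\tilde x}\frac{|u(x)-u(\tilde x)|}{2+\lambda\vfi(x)+\lambda\vfi(\tilde x)} .
\]
If $[u]\leq1$, then $|u+c_u|\leq1+\lambda\vfi$ for the constant $c_u=\inf(1+\lambda\vfi-u)$. Writing $\Phi=\vfi(x)+\vfi(\tilde x)$ and using Theorem \ref{wp}(a), we deduce
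\[
|P_Tu(x)-P_Tu(\tilde x)|\leq\|P_T(x,\cdot)-P_T(\tilde x,\cdot)\|_{TV}+\tfrac14\lambda\Phi+\delta .
\]
If $\Phi\leq8k_0$, the right-hand side is at most $2-\delta+\frac14\lambda\Phi$, by \eqref{overlap}. If $\Phi>8k_0$, then $\lambda\Phi>4\delta$, and it is at most $2+\frac12\lambda\Phi$. In both cases it does not exceed $(1-\frac\delta3)(2+\lambda\Phi)$. Thus $[P_Tu]\leq(1-\frac\delta3)[u]$.

Let $|\zeta|\leq\vfi$ and $t=kT+s$, with $k\in\mathbb N\cup\{0\}$ and $0\leq s<T$. Since $|P_s\zeta|\leq(1+k_0)\vfi$, we have $[P_t\zeta]\leq\lambda^{-1}(1+k_0)(1-\frac\delta3)^k$. The measure $m_{01}-m_{02}$ has zero mass, so Theorem \ref{wp}(b) gives
\[
\int\zeta\,d(m_1(t)-m_2(t))=\int P_t\zeta\,d(m_{01}-m_{02})\leq(1+\lambda)\,[P_t\zeta]\,\|m_{01}-m_{02}\|_{TV_\vfi}.
\]
Taking the supremum over $\zeta$ yields \eqref{contr} with $\omega=-T^{-1}\log(1-\frac\delta3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
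The implication (iii)$\Rightarrow$(i) is Theorem \ref{uniform} for a single operator, (i)$\Rightarrow$(ii) is clear, and (iv)$\Rightarrow$(iii) is in Corollary \ref{control}.

(ii)$\Rightarrow$(iii). Fix $y,\tilde y$. If $\cR_t(y)$ and $\cR_t(\tilde y)$ were disjoint for all $t$, then by \eqref{supp} the solutions starting from the Dirac masses at $(0,y)$ and $(0,\tilde y)$ would always be mutually singular. So there are $T$ and $y'\in\cR_T(y)\cap\cR_T(\tilde y)$. Suppose that $|\cR_t(y')|=0$ for all $t$. Then the solution starting at $(0,y')$ is always singular with respect to Lebesgue measure. By Theorem \ref{wp}(c), the solution starting from the uniform distribution on a ball is always absolutely continuous. This contradicts (ii). Hence $|\cR_S(y')|>0$ for some $S$, and \eqref{C} follows from
\[
\cR_S(y')\subset\cR_{T+S}(y)\cap\cR_{T+S}(\tilde y).
\]

(i)$\Rightarrow$(iv). For $m_0\in\cP_\vfi$, estimate \eqref{contr} and Theorem \ref{wp}(a) give
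\[
\|m(t+s)-m(t)\|_{TV_\vfi}\leq Ke^{-\omega t}\Big(2\int\vfi\,dm_0+k_0\Big)\qquad\forall s,t\geq0 .
\]
So $m(t)$ converges to a stationary measure $\bar m\in\cP_\vfi$, which by \eqref{contr} does not depend on $m_0$. Let $(v_*,y_*)$ be in the support of $\bar m$, and let $O$ be a neighborhood of $y_*$. For every $y$ we have $P_t((0,y),\R^d\times O)>0$ when $t$ is large. By \eqref{supp}, $y_*\in\overline{\cR(y)}$. We already know that (i) implies (iii), so $|\cR_T(y_*)|>0$ for some $T$.
\end{proof}

\subsection{Nonlocal diffusions}

Let now $A\geq0$ be a constant matrix, possibly zero, and let $\nu$ be a L\'evy measure on $\R^d$. Consider
\begin{equation}\label{opnl}
\begin{split}
\cL[u]:={}&-\tr(A\,D^2_{vv}u)-\int_{\R^d}\big(u(v+z,y)-u(v,y)-z\cdot\nabla_vu\,\mathbf 1_{\{|z|\leq1\}}\big)\,d\nu(z)\\
&-H\cdot\nabla_yu+B\cdot\nabla_vu .
\end{split}
\end{equation}
We assume that there are nonzero subspaces $V_1,\dots,V_q$ of $\R^d$, and positive, continuous, integrable functions $\psi_k$ on $V_k$, such that
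\begin{equation}\label{levy}
\R^d=\operatorname{Im}A+V_1+\dots+V_q,\qquad\nu\geq\sum_{k=1}^q\psi_k\,\mathrm{Leb}_{V_k}.
\end{equation}
This covers sums of Laplacians and fractional Laplacians acting on different groups of variables. More generally, it covers the sums of standard diffusive operators of \cite[Definition 1.1]{PR}, with $\R^d$ the sum of the subspaces on which they act.

In Definition \ref{def-Lyap} we now also require that $\int_{|z|>1}\vfi(v+z,y)\,d\nu(z)$ be locally bounded. In this subsection, the solution of \eqref{FPk} means the law of the process
\begin{equation}\label{SDEnl}
v_t=v_0-\int_0^tB(x_s)\,ds+Z_t,\qquad y_t=y_0+\int_0^tH(x_s)\,ds .
\end{equation}
Here $x_0$ has law $m_0$, and $Z$ is an independent L\'evy process associated with the first line of \eqref{opnl}.

\begin{theorem}\label{nonlocal}
Let $B,H$ be locally Lipschitz. Assume \eqref{levy}, and that the operator \eqref{opnl} has a Lyapunov function. Then statements (i)--(iv) of Theorem \ref{main} are equivalent for the corresponding equation \eqref{FPk}.
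\end{theorem}

\begin{proof}
Replace $Z$ in \eqref{SDEnl} by a bounded deterministic path $z$. Then $(v_t-z(t),y_t)$ solves an ordinary differential equation with control $z$ and a locally Lipschitz field, to which \eqref{gron} applies. So \eqref{SDEnl} is solved path by path and defines a Markov process. It\^o's formula for $\vfi$ excludes explosion and gives Theorem \ref{wp}(a), as in the Appendix. For each path, the map $x_0\mapsto x_t$ is locally bi-Lipschitz on its open domain, so the preimage of a null set is null. By Fubini's theorem, Theorem \ref{wp}(c) holds. Identity \eqref{supp} holds because $v_t$ has locally bounded paths. The previous proofs therefore apply as soon as we have \eqref{low} for our single operator, with $H_0=H$.

Keep Step 1 of the proof of Proposition \ref{lower}. The path $\Gamma_\theta$ is the solution of \eqref{SDEnl} that starts at $\bar x$ and is driven by
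\[
z_\theta(t):=\gamma_\theta(t)-\bar v+\int_0^tB(\Gamma_\theta(s))\,ds .
\]
This function is Lipschitz in $(t,\theta)$ and vanishes at $t=0$. Let $\mathsf X(x,z)$ be the value at time $T$ of the solution that starts at $x$ and is driven by $z$. Put $\|z\|_*=\|z\|_{L^1(0,T)}+|z(T)|$. Among paths with a given uniform bound, $\mathsf X$ is defined and Lipschitz for the norm $|x|+\|z\|_*$ in a neighborhood of the compact set $\{(\bar x,z_\theta):\theta\in\Theta\}$.

By \eqref{levy}, we can write $Z=\sqrt{2A}\,W+Z'+J^1+\dots+J^q$ with independent terms, where $Z'$ is a L\'evy process and $J^k$ is compound Poisson with L\'evy measure $\psi_k\,\mathrm{Leb}_{V_k}$. Set $Z^0=\sqrt{2A}\,W+Z'$ and fix $M$ with $\PP(\sup_{t\leq T}|Z^0_t|\leq M)>0$. Let $\eta\in(0,1)$. Countably many Lipschitz paths, vanishing at $0$ and bounded by $M$, are $\|\cdot\|_*$-dense among the c\`adl\`ag paths bounded by $M$. For one of them, say $\bar z$, the event
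\[
G_1:=\Big\{\sup_{t\leq T}|Z^0_t|\leq M,\ \|Z^0-\bar z\|_*\leq\eta\Big\}
\]
has positive probability. Choose linear maps $\Pi_0:\R^d\to\operatorname{Im}A$ and $\Pi_k:\R^d\to V_k$ whose sum is the identity, and put $e_\theta=z_\theta-\bar z$.

Let $t_i=iT/I$ for $0\leq i\leq I$. Let $G_2$ be the event that each $J^k$ has exactly one jump in each interval $(t_{i-1},t_i]$, and that all these jumps have size at most $\eta/I$. It has positive probability and is independent of $G_1$. On $G_2$, define $J^{k,\theta}$ by adding $\Pi_k(e_\theta(t_i)-e_\theta(t_{i-1}))$ to the $i$-th jump of $J^k$. For $I$ large, $\sup_t|J^{k,\theta}_t-\Pi_ke_\theta(t)|\leq2\eta$ for all $k$ and $\theta$. Set
\[
Z^\theta:=Z^0+\Pi_0e_\theta+J^{1,\theta}+\dots+J^{q,\theta}.
\]
On $G_1\cap G_2$ we have $\sup_t|Z^\theta_t|\leq C$ and $\|Z^\theta-z_\theta\|_*\leq C\eta$, with $C$ independent of $\eta$. Fix $\eta$ small. On this event, and for $|x-\bar x|\leq\eta$, the map $\Xi(\theta)=\mathsf X(x,Z^\theta)$ is then within $\rho$ of $F$, and it has a deterministic Lipschitz bound $C_1$. If $|E\cap\cD|\geq\frac12|\cD|$, then \eqref{cover} gives $|\Xi^{-1}(E)|\geq\frac12C_1^{-N}|\cD|$. By Fubini's theorem, for some $\theta$,
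\[
\PP\big(G_2\cap\{\mathsf X(x,Z^\theta)\in E\}\big)\geq\delta_0:=\frac{\PP(G_1\cap G_2)\,|\cD|}{2C_1^N|\Theta|}.
\]

It remains to undo the shifts. Given the jump times, the jumps of $J^k$ are independent, with density proportional to $\psi_k$. The ratio $\psi_k(\xi)/\psi_k(\xi+\xi')$ is bounded when $\xi,\xi'$ stay in a bounded subset of $V_k$. So the left-hand side above is at most $C\,\PP(\mathsf X(x,Z+\Pi_0e_\theta)\in E)$. The path $\Pi_0e_\theta$ is Lipschitz uniformly in $\theta$, vanishes at $0$, and takes values in $\operatorname{Im}A$. By the Cameron-Martin theorem and the Cauchy-Schwarz inequality, the last probability is at most $C\,P_T(x,E)^{1/2}$. This proves \eqref{low}.
\end{proof}

\subsection{Examples}\label{examples}

We begin with cascades. For $C^1$ triangular systems with surjective links, global controllability was studied in \cite{KP}. Here we combine an induction along the cascade with the classical device of fast switching.

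\begin{proposition}\label{chain}
Write $y=(y_1,\dots,y_\ell)\in\R^{n_1}\times\dots\times\R^{n_\ell}$ and $y_0=v$. Let $H=(H_1,\dots,H_\ell)$ be locally Lipschitz, with $H_i=H_i(y_{i-1},y_i,\dots,y_\ell)$. Assume that, for all $i$ and all $(y_i,\dots,y_\ell)$, the range of $H_i(\cdot,y_i,\dots,y_\ell)$ is contained in no half-space of $\R^{n_i}$. Then $\cR_T(y)=\R^n$ for all $y$ and $T>0$. In particular, \eqref{C} holds.
\end{proposition}

\begin{proof}
We prove the following by induction on $\ell$. Given $y$, $T$, $\vep>0$ and a closed cube $\Theta\subset\R^n$, there are uniformly bounded admissible controls $c_\theta$, depending continuously in $L^1$ on $\theta\in\Theta$, such that $|Y_T(y,c_\theta)-\theta|\leq\vep$. This suffices: if $\overline{\BB}_\vep(p)\subset\Theta$, then Brouwer's fixed point theorem, applied to $\theta\mapsto p+\theta-Y_T(y,c_\theta)$ on that ball, shows that $p\in\cR_T(y)$.

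Write $y=(y_1,y')$ and $\theta=(b,a)$ accordingly. The equation for $y'$, with $y_1$ as control, is a cascade of length $\ell-1$. Take the controls given by the induction hypothesis and smooth them as in Step 1 of Proposition \ref{lower}. We obtain paths $\gamma_\theta$ from $y_1$ to $b$, with $\gamma_\theta$ and $\dot\gamma_\theta$ continuous in $(t,\theta)$. Together with the corresponding trajectories of $y'$, they form paths $\Gamma_\theta$ in $\R^n$ with $\Gamma_\theta(0)=y$ and $|\Gamma_\theta(T)-\theta|\leq\vep/2$. If $\ell=1$, we simply take for $\Gamma_\theta=\gamma_\theta$ the segment from $y$ to $\theta$.

By assumption, the convex hull of $H_1(\R^d,\Gamma_\theta(t))$ is $\R^{n_1}$. So $\dot\gamma_\theta(t)$ is interior to the convex hull of finitely many vectors $H_1(w,\Gamma_\theta(t))$. This is an open condition on $(t,\theta)$, so by compactness one finite set $\{w_1,\dots,w_k\}$ serves for all $(t,\theta)$. The other components of $H$ do not depend on $v$. Hence, for every $\eta>0$, a partition of unity gives continuous weights $\lambda_l(t,\theta)\geq0$, with sum $1$, such that
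\[
\Big|\dot\Gamma_\theta(t)-\sum_{l=1}^k\lambda_l(t,\theta)H(w_l,\Gamma_\theta(t))\Big|\leq\eta .
\]
Divide $[0,T]$ into $I$ equal intervals. On the one starting at $t_i$, let $c_\theta$ take the values $w_1,\dots,w_k$ in turn, for fractions $\lambda_l(t_i,\theta)$ of its length. These controls depend continuously on $\theta$ in $L^1$. By uniform continuity, for $I$ large,
\[
\sup_{t,\theta}\Big|\Gamma_\theta(t)-y-\int_0^tH(c_\theta(s),\Gamma_\theta(s))\,ds\Big|\leq2\eta T .
\]
The values $w_l$ do not depend on $\eta$. For $\eta$ small, Gronwall's lemma therefore shows that $c_\theta$ is admissible and $|Y_T(y,c_\theta)-\Gamma_\theta(T)|\leq\vep/2$.
\end{proof}

\begin{remark}
The hypothesis $D_vH\geq\gamma_0I_d$ of \cite{FP} gives $\xi\cdot H(s\xi,y)\geq\xi\cdot H(0,y)+\gamma_0s$ for $|\xi|=1$ and $s>0$. So Proposition \ref{chain} applies with $\ell=1$. This inequality passes to locally uniform limits, as Theorem \ref{uniform} requires.

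In \cite[Theorem 1.2]{PR}, each link, composed with a linear map, is a Lipschitz map $G:\R^k\to\R^k$ with $\det DG\geq\gamma_0>0$. Such a map cannot have its range in a half-space. This is clear for $k=1$. For $k\geq2$, suppose after a rotation that $G_1$ is bounded above. Then $\chi(w)=e^{G_1(w)-\vep|w|}$ belongs to $W^{1,1}(\R^k)$, so $\int d\chi\wedge dG_2\wedge\dots\wedge dG_k=0$. This gives $\gamma_0\int\chi\leq\vep\,\mathrm{Lip}(G)^{k-1}\int\chi$, which is false for small $\vep$. Thus Proposition \ref{chain} applies. Its conclusion is preserved under products of independent cascades, and when some components of $y$ are moved into the control $v$. This covers the structures allowed in \cite[Theorems 1.4 and 1.5]{PR}.
\end{remark}

\begin{proposition}\label{convex}
Let $H$ be locally Lipschitz. Condition \eqref{C} holds in each of the following cases.
\begin{itemize}
\item[(a)] For every $y$, the origin is interior to the convex hull of $H(\R^d,y)$.
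\item[(b)] The field $H=H(v)$ is independent of $y$, and the hypotheses of Theorem \ref{main} or of Theorem \ref{nonlocal} are satisfied.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Fix $\bar y$. The convex hull of $H(\R^d,\bar y)$ contains a simplex with the origin in its interior. So there are $\rho>0$, points $w_1,\dots,w_k$, and continuous weights $\lambda_l(a)\geq0$ with sum $1$, such that $\sum_l\lambda_l(a)H(w_l,\bar y)=a$ for $|a|\leq\rho$. Let $c_a$ be the control on $(0,t)$ that uses the values $w_l$ in turn, each for a time $t\lambda_l(a)$. Then $Y_t(y,c_a)=y+ta+O(t^2)$, uniformly for $|y-\bar y|\leq t$. Fix $t$ small. Brouwer's theorem gives $\BB_{t\rho/2}(y)\subset\cR_t(y)$ for all such $y$. Hence any two points near $\bar y$ can be reached from each other. Since $\R^n$ is connected, $\cR(y)=\R^n$ for all $y$. So (iv) holds with any $y_*$, and Corollary \ref{control} gives \eqref{C}.

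(b) If (a) fails, there is a unit vector $\xi$ with $\xi\cdot H\geq0$ on $\R^d$. Then $\xi\cdot y_t$ is nondecreasing. Start the process at a point $x$ with $\xi\cdot y$ so large that $\vfi\geq k_0+1$ on the half-space $\{(v',y'):\xi\cdot y'\geq\xi\cdot y\}$. We get $P_t\vfi(x)\geq k_0+1$ for all $t$, which contradicts Theorem \ref{wp}(a).
\end{proof}

\begin{remark}
Suppose that $H$ is smooth near a point $(v_*,y_*)$, and that $\Delta_v+H\cdot\nabla_y$ satisfies the parabolic H\"ormander condition there, with brackets of any order. Then $\cR_T(y_*)$ has interior points for some $T$ \cite{SJ,Kr}. Thus (iv) also contains the familiar criterion of a bracket condition at one accessible point.
\end{remark}

\begin{example}[Contractivity without smoothing]\label{ex-flat}
Let $n=d$, let $A$ be bounded and as in \eqref{hyp}, and take
\[
H=v+h(v,y),\qquad B=v+y+b(v,y),
\]
where $h$ is bounded and locally Lipschitz and $b$ is bounded and Borel. No smallness is assumed. The function $\vfi=1+|v|^2+v\cdot y+|y|^2$ satisfies $\cL[\vfi]=\vfi+O(1+|x|)$, so it is a Lyapunov function. By Proposition \ref{chain}, \eqref{contr} holds.

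One may choose $h$ so that $H$ is $C^1$ on no open set. One may also choose it so that $H=0$ near the origin. In the latter case, let $\zeta$ be the indicator function of $\{y=0\}$. The process started at the origin stays near it up to time $t$ with positive probability, so $P_t\zeta(0)>0$. But $P_t\zeta=0$ a.e., by Theorem \ref{wp}(c). Thus $P_t\zeta$ is discontinuous for every $t$.
\end{example}

\begin{example}[Sharpness of (iii) and (iv)]
Let $d=3$, $n=2$, $A=I_3$, $B=v$, and
\[
H(v,y)=\big(-y_1+\sin v_1+v_2\tanh y_2,\ \ -y_2+v_3\,\chi(y_1)\big),
\]
where $\chi:\R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\vfi=1+|x|^2$ we have $\cL[\vfi]\geq|x|^2-2|x|-6$, so $\vfi$ is a Lyapunov function.

Every point can be steered exactly to the origin and kept there. If $y_2\neq0$, first use $v_2$ to reach $y_1=2e$. Then take $v_1=v_2=0$ for one unit of time, during which $y_1\geq2$, and use $v_3$ to reach $y_2=0$. Once $y_2=0$, take $v_3=0$ and use $v_1$ to reach $y_1=0$. So any two reachable sets intersect for large $T$. However, trajectories from the origin stay in $(-1,1)\times\{0\}$, and $\cR_T(0)$ is a segment, of dimension exactly $n-1$. Hence \eqref{C} fails, and so does \eqref{contr}.
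\end{example}

\begin{example}[Sharpness of the Lipschitz assumption]
Let $d=n=1$, $A=1$, $B=v$, and $H=-y-|y|^\sigma\operatorname{sign}y$ with $0<\sigma<1$. The field is decreasing, so forward trajectories are unique and each $\cR_T(y)$ is a point. Thus \eqref{C} fails. Yet $y_t$ vanishes after a time that is bounded on compact sets of initial data, and $v_t$ is an Ornstein-Uhlenbeck process. So \eqref{overlap} holds, and the proof of Theorem \ref{uniform} gives \eqref{contr} for the laws of the process, with $\vfi=1+|x|^2$.
\end{example}

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{wp}]
Compose the coefficients with the projection onto $\overline{\BB}_L$. If $B$ is then replaced by $0$, equation \eqref{SDE} has bounded Lipschitz coefficients and is well posed. Since $A$ is uniformly elliptic on $\overline{\BB}_L$, Girsanov's theorem restores the bounded drift $B$. By localization of the martingale problem \cite[Chapters 6 and 10]{SV}, \eqref{SDE} has a solution up to the exit time $\tau_L$ from $\BB_L$, unique in law, and these solutions define a Markov process if there is no explosion. It\^o's formula gives
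\[
\EE_x\big[e^{\omega_0(t\wedge\tau_L)}\vfi(x_{t\wedge\tau_L})\big]\leq\vfi(x)+k_0(e^{\omega_0t}-1).
\]
Since $\vfi\to\infty$ at infinity, $\tau_L\to\infty$ almost surely. Fatou's lemma then gives (a).

\medskip
(b) The law of the process is a solution, by It\^o's formula. For uniqueness we use the superposition principle \cite{Fig,Tre}: a narrowly continuous curve of probability measures that solves a Fokker-Planck equation with bounded Borel coefficients on $[0,T]$ is the family of marginals of a solution of the associated martingale problem.

Let $m$ be a solution and fix $L$. Take $\chi\in C_c^\infty(\R^N)$, equal to $1$ on $\BB_{L+1}$, positive on $\BB_{L+2}$ and zero elsewhere. The map $\Psi(x)=(\chi(x)x,\chi(x))\in\R^{N+1}$ is injective and nonzero on $\BB_{L+2}$, and vanishes with all its derivatives outside that ball. So there are bounded Borel coefficients $\hat a\geq0$ and $\hat b$ on $\R^{N+1}$ such that
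\[
-\cL[\phi\circ\Psi]=\big(\tr(\hat a\,D^2\phi)+\hat b\cdot\nabla\phi\big)\circ\Psi\qquad\forall\phi\in C^2(\R^{N+1}).
\]
The function $\phi\circ\Psi-\phi(0)$ has compact support and $m(t)$ has constant mass. Hence $\Psi_\#m(t)$ solves the Fokker-Planck equation with coefficients $\hat a,\hat b$. The superposition principle provides a continuous process with these marginals, which takes its values in the compact set $\Psi(\R^N)$.

The set $\Psi(\BB_L)=\BB_L\times\{1\}$ is relatively open in $\Psi(\R^N)$. Until the process leaves it, its first $N$ coordinates solve the martingale problem for \eqref{SDE}. By uniqueness up to $\tau_L$,
\[
m(t)(E)\geq\int_{\BB_L}\PP_x(x_t\in E,\ \tau_L>t)\,dm_0(x)
\]
for every Borel set $E$. Letting $L\to\infty$, we get $m(t)\geq\int P_t(x,\cdot)\,dm_0(x)$. Both sides are probability measures, so they are equal.

\medskip
(c) Let $\hat P_t$ be the kernel for the truncated coefficients with $B=0$. By Girsanov's theorem and non-explosion, it is enough to show, for each $L$, that $\hat P_t(x,E)=0$ for a.e.\ $x$ whenever $|E|=0$.

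Mollify the truncated $A$ and $H$, which preserves their bounds, their Lipschitz constants and the ellipticity of $A$. For $\zeta\in C_c^\infty(\R^N)$, the corresponding function $u(t)=\hat P^\vep_t\zeta$ is smooth and decays rapidly together with its derivatives. Integration by parts and Young's inequality give
\[
\frac12\frac d{dt}\int u^2\leq-\int A^\vep\nabla_vu\cdot\nabla_vu-\int u\,(\dive_vA^\vep)\cdot\nabla_vu-\frac12\int(\dive_yH^\vep)\,u^2\leq C\int u^2,
\]
with $C$ independent of $\vep$. By the stability of stochastic equations with Lipschitz coefficients, $\hat P^\vep_t\zeta\to\hat P_t\zeta$ pointwise. Fatou's lemma yields $\|\hat P_t\zeta\|_{L^2}\leq e^{Ct}\|\zeta\|_{L^2}$. By monotone approximation, $\int\hat P_t(x,O)^2\,dx\leq e^{2Ct}|O|$ for every open set $O$. A null set is contained in open sets of arbitrarily small measure, and the claim follows.
\end{proof}

\end{document}
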